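\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hspace*{\fill}q.e.d.\medskip}

\begin{document}

\begin{center}
{\large \bf Lagrangian Convex Hypersurfaces and Closed Characteristics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a compact hypersurface in $\C^n$ carries a closed characteristic
if its second fundamental form has positive trace on every tangent Lagrangian
plane. This covers all $n$-convex hypersurfaces, which need not be of contact
type. If the trace is at least $\kappa_0>0$, the characteristic has length at
most $2\pi n/\kappa_0$, and the enclosed domain has Hofer-Zehnder capacity at
most $\pi (n/\kappa_0)^2$. Both bounds are sharp, and there are no such bounds
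for $(n+1)$-convex hypersurfaces. The existence theorem holds in every
K\"ahler-Einstein manifold with a strictly convex exhaustion function, where the
length bound becomes an inequality of Gauss-Bonnet type.
\end{abstract}

\section{Introduction}

Let $(X,g,J)$ be a K\"ahler manifold of complex dimension $n$, with K\"ahler
form $\omega=g(J\cdot,\cdot)$. Let $S$ be the smooth boundary of a compact
domain $W\subset X$, with outward unit normal $\nu$. A closed characteristic of
$S$ is a periodic solution of
\begin{equation}
\frac{d\gamma}{ds}=J\nu(\gamma). \label{char}
\end{equation}
Up to parametrization, these are the periodic orbits on $S$ of any Hamiltonian
having $S$ as a regular level. When $X$ is simply connected and
$\omega=d\alpha$, the action $A(\gamma)=\int_\gamma\alpha$ does not depend on
the choice of $\alpha$.

It is a basic problem to decide which hypersurfaces carry a closed
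characteristic. In $\C^n$, Weinstein \cite{We} proved that convex hypersurfaces
do, and Rabinowitz \cite{Ra} that star-shaped ones do. Viterbo \cite{Vi}
extended this to hypersurfaces of contact type, and Hofer and Zehnder to stable
ones (see \cite{HZ}). In a family of level sets, almost every member carries a
closed characteristic \cite{HZ,St}. A given member need not, as shown by the
examples of Ginzburg \cite{Gi}, Herman \cite{He} and Ginzburg-G\"urel
\cite{GG1}. Contact type and stability are global conditions. This raises two
questions about Weinstein's theorem. Is there a pointwise curvature condition
which forces a closed characteristic without forcing contact type? Does
convexity still suffice when the ambient K\"ahler metric is curved?

We answer the first question, and we answer the second for Einstein metrics.
Let $\II(v,w)=g(\nabla_v\nu,w)$ be the second fundamental form of $S$, and set
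\begin{equation}
\kappa(x)=\min\{\tr_L\II:\ L\subset T_xS,\ L \mbox{ a Lagrangian subspace of }T_xX\}.
\label{kappa}
\end{equation}
Following Harvey and Lawson \cite{HL}, we call $S$ strictly Lagrangian convex
if $\kappa>0$. Recall that $S$ is $k$-convex if the sum of its $k$ smallest
principal curvatures is everywhere positive. That sum is the least trace of
$\II$ on a tangent $k$-plane, so $n$-convex hypersurfaces are strictly
Lagrangian convex. Our main result is the following.\\

\noindent{\bf Theorem 1.1} {\em Let $X$ be a connected K\"ahler-Einstein
manifold, $\mathrm{Ric}=\lambda g$, which has a smooth exhaustion function with
positive definite Hessian. Let $W\subset X$ be a compact domain whose boundary
$S$ is strictly Lagrangian convex. Then $S$ carries a closed characteristic
$\gamma$ with
\begin{equation}
\int_\gamma\kappa\,ds+\lambda A(\gamma)\le 2\pi n. \label{GB}
\end{equation}
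If $X=\C^n$ and $\kappa\ge\kappa_0>0$, then $\gamma$ has length at most
$2\pi n/\kappa_0$, and the Hofer-Zehnder capacity of $W$ satisfies
\begin{equation}
c_0(W)\le\pi\,(n/\kappa_0)^2. \label{cap}
\end{equation}}

The metric on $X$ need not be complete. Thus $X$ can be a simply connected
complete K\"ahler-Einstein manifold of nonpositive curvature, such as a bounded
symmetric domain. It can also be a strictly convex geodesic ball in any
K\"ahler-Einstein manifold. In these spaces every compact strictly convex
hypersurface carries a closed characteristic. A version for arbitrary K\"ahler
metrics is given in Proposition 4.4.

To our knowledge the existence statement is new already for $2$-convex
hypersurfaces in $\R^4$. For convex hypersurfaces in $\C^n$, estimates on
closed characteristics go back to Croke and Weinstein \cite{CW}; see also
\cite{Ek}. The examples in Section 2 show that (\ref{GB}) and (\ref{cap}) are
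sharp, and that for $n\ge3$ an $n$-convex hypersurface need not be of contact
type. They also show that $k=n$ is the largest $k$ for which $k$-convexity gives
bounds on length and capacity. We do not decide whether a closed characteristic,
of uncontrolled length, must exist when $k>n$.

The proof bounds the period of an orbit by its index and then applies the
Arzel\`a-Ascoli theorem. This strategy is due to Ginzburg and G\"urel
\cite{GG2}, who used it on low energy levels near a symplectic minimum; see
also Usher \cite{Us} and, for magnetic flows, Assenza \cite{As}. Here we compute
the index by following a Lagrangian plane tangent to the hypersurface. Its phase
turns at a speed given exactly by $\tr_L\II$ and a primitive of the Ricci form.
The Einstein condition converts the second contribution into the action. Floer
theory bounds both the index and the action, and so it bounds the length. To
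apply Floer theory in a curved $X$ we embed compact pieces of $X$ symplectically
in $\R^{2n}$, by the method that Cao and Hamilton \cite{CH} used for
K\"ahler-Ricci solitons.

\section{Lagrangian convex hypersurfaces}

We first derive the equation for the phase of a Lagrangian plane carried along
a characteristic. We then give the examples mentioned above.

Our conventions are as follows. The Ricci form is
$\rho=\mathrm{Ric}(J\cdot,\cdot)$, and $d^cu=-du\circ J$. The Hamiltonian vector
field of $H$ is $V_H=-J\nabla H$, so that $i_{V_H}\omega=dH$.

\subsection{The phase equation}

Let $r$ be the signed distance to $S$, positive outside $W$. It is smooth on a
compact collar $\{|r|\le r_0\}$. We extend $\nu=\nabla r$, $\II$ and $\kappa$ to
the collar by using the level sets of $r$. The function $\kappa$ is continuous.

The flow $\psi^s$ of $J\nu$ is the Hamiltonian flow of $-r$, so it preserves
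$\omega$ and $r$. Hence it acts on the compact bundle $\Lambda$ of oriented
Lagrangian planes tangent to the level sets of $r$.

Let $\Theta$ be a smooth $(n,0)$-form of constant nonzero length. Then
\begin{equation}
\nabla\Theta=\sqrt{-1}\,a\otimes\Theta,\qquad da=\rho, \label{conn}
\end{equation}
for a real $1$-form $a$. The second equation is the formula for the curvature
of the canonical bundle. A basis $\xi_1,\dots,\xi_n$ of a Lagrangian plane $L$
is a complex basis of the tangent space. So we can define the phase of an
oriented Lagrangian plane by
\[ \theta(L)=\arg\Theta(\xi_1,\dots,\xi_n)\in\R/2\pi\mathbb Z, \]
using any oriented basis.\\

\noindent{\bf Lemma 2.1} {\em If $L\in\Lambda$ and $L_s=d\psi^s(L)$, then
\begin{equation}
\frac{d}{ds}\theta(L_s)=\tr_{L_s}\II+a(J\nu). \label{phase}
\end{equation}}

{\bf Proof.} Fix $s_0$. Choose an oriented basis $\xi_j(s)=d\psi^s\xi_j(0)$ of
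$L_s$ which is orthonormal at $s=s_0$. It is then a unitary basis at $s_0$.
Since $J$ is parallel,
\[ \nabla_s\xi_j=\nabla_{\xi_j}(J\nu)=J\nabla_{\xi_j}\nu . \]
Expand this vector in the unitary basis at $s_0$. The coefficient of $\xi_j$ is
\[ g(J\nabla_{\xi_j}\nu,\xi_j)+\sqrt{-1}\,g(J\nabla_{\xi_j}\nu,J\xi_j), \]
and its imaginary part is $\II(\xi_j,\xi_j)$. By (\ref{conn}), the logarithmic
derivative of $\Theta(\xi_1,\dots,\xi_n)$ at $s_0$ is $\sqrt{-1}\,a(J\nu)$ plus
the sum of these coefficients. Taking imaginary parts gives (\ref{phase}). \qed

Every Lagrangian plane in $TS$ contains $J\nu$. For $n=2$, therefore, $\kappa$
is $\II(J\nu,J\nu)$ plus the smaller eigenvalue of $\II$ on the complex tangent
line. In particular, a strictly Lagrangian convex hypersurface can have a
negative principal curvature at every point.

\subsection{Examples}

{\em Geodesic spheres.} Let $X$ have constant holomorphic sectional curvature
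$4k$, so that $\lambda=2(n+1)k$. Let $S$ be a geodesic sphere of radius $R$,
with $R$ small if $k>0$. Put $p=\sin(\sqrt kR)/\sqrt k$ and $q=\cos(\sqrt kR)$,
with the usual meaning for $k\le0$. The principal curvatures are $q/p$ on the
complex tangent space and $(q^2-kp^2)/pq$ on $J\nu$. Every characteristic is a
circle of length $2\pi pq$ and action $\pi p^2$. Thus
\[ \int_\gamma\kappa\,ds+\lambda A(\gamma)
=2\pi\bigl((n-1)q^2+q^2-kp^2+(n+1)kp^2\bigr)=2\pi n, \]
and (\ref{GB}) is an equality. For $k=0$ we have $\kappa=n/R$ and
$c_0(W)=\pi R^2$, so (\ref{cap}) is an equality too.

\medskip
{\em Hypersurfaces not of contact type.} Let $n\ge3$. Let $\Sigma$ be the unit
$2$-sphere in the subspace $\C\times\R\times\{0\}$ of $\C^n$, and let $S$ be the
set of points at distance $\epsilon<1/3$ from $\Sigma$. Then $2n-3$ of the
principal curvatures of $S$ equal $1/\epsilon$, and the other two are at least
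$-1/(1-\epsilon)$. Hence $S$ is $3$-convex, and so it is $n$-convex.

The circles $|z_1|=1\pm\epsilon$ in the first coordinate line lie on $S$, and
along them $\nu=\pm z/|z|$. They are closed characteristics with actions
\[ \pi(1+\epsilon)^2\qquad\mbox{and}\qquad-\pi(1-\epsilon)^2 . \]
Since $S\cong S^2\times S^{2n-3}$ is simply connected, every primitive of
$\omega|_S$ has these integrals over the two circles. Such a primitive must
vanish on $J\nu$ somewhere. So $S$ is not of contact type. Theorem 1.1 applies
to $S$ and to all its $C^2$-small perturbations.

\medskip
{\em The case $k=n+1$.} Let $n\ge2$ and $R\ge1$, write $z=x+\sqrt{-1}\,y$, and
consider the ellipsoid
\[ S_R=\{|x|^2/R^2+|y|^2=1\}. \]
Its second fundamental form is the restriction of
\[ \bigl(|x|^2/R^4+|y|^2\bigr)^{-1/2}\bigl(|dx|^2/R^2+|dy|^2\bigr), \]
which is at least $|dy|^2$. Every $(n+1)$-plane contains a unit vector with
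$dx=0$. So the sum of the $n+1$ smallest principal curvatures is at least $1$,
for all $R$.

On the other hand, a linear symplectic map takes $S_R$ to the sphere of radius
$\sqrt R$. The enclosed domain therefore has capacity $\pi R$, and every simple
closed characteristic has action $\pi R$. Any closed curve of length $\ell$ in
$\C^n$ satisfies the isoperimetric inequality
\begin{equation}
|A(\gamma)|\le \ell^2/4\pi. \label{iso}
\end{equation}
So every closed characteristic of $S_R$ has length at least $2\pi\sqrt R$.
Neither the length nor the capacity stays bounded as $R\to\infty$.

\section{The action selector and the mean index}

This section collects the facts from Floer theory that we need. They give a
periodic orbit whose action and index are both under control.

\subsection{Definitions}

Let $\Phi:[0,1]\to Sp(2n,\R)$ be a path with $\Phi(0)=I$, extended to $t\ge0$
by $\Phi(t+1)=\Phi(t)\Phi(1)$. Write $\Phi=UP$ for the polar decomposition, with
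$U$ unitary. The mean index is
\[ \Delta(\Phi)=\lim_{k\to\infty}\frac1{\pi k}\Bigl[\arg\det\nolimits_\C U(t)\Bigr]_{t=0}^{t=k}, \]
where the bracket is the change of a continuous branch. It depends continuously
on $\Phi$. If $1$ is not an eigenvalue of $\Phi(1)$, then
\begin{equation}
|\Delta(\Phi)-\mu(\Phi)|\le n, \label{SZ}
\end{equation}
where $\mu$ is the Conley-Zehnder index. See \cite{SZ}, \cite{BG} and
\cite[Section 2]{GG2}. We normalize $\mu$ so that the path $e^{\sqrt{-1}\,\epsilon t}I$
has index $n$ for small $\epsilon>0$. The indices of a one-periodic orbit in
$\R^{2n}$, or in a flat torus, are those of the linearized flow in the standard
coordinates.

The mean index can be read off from a single Lagrangian plane. Let $\theta_0$
be the phase defined by $\Theta_0=dz_1\wedge\dots\wedge dz_n$.\\

\noindent{\bf Lemma 3.1} {\em For every oriented Lagrangian plane $L\subset\C^n$,
\[ \pi\Delta(\Phi)=\lim_{k\to\infty}\frac1k\Bigl[\theta_0(\Phi(t)L)\Bigr]_{t=0}^{t=k}. \]}

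{\bf Proof.} We have $P=e^B$ with $B$ symmetric and complex antilinear. So
$\Phi=U\cosh B\,(I+\tanh B)$, where $\cosh B$ is positive Hermitian and
$\tanh B$ is antilinear of norm less than $1$. Let $e_1,\dots,e_n$ be an
oriented orthonormal basis of $L$. Let $Z$ be the complex matrix of the vectors
$(\tanh B)e_j$ in this unitary basis. Then $\|Z\|<1$ and
\[ \Theta_0(\Phi e_1,\dots,\Phi e_n)
=\det\nolimits_\C U\cdot\det\nolimits_\C(\cosh B)\cdot\det(I+Z)\cdot\Theta_0(e_1,\dots,e_n). \]
The second factor is positive. The eigenvalues of $I+Z$ have positive real
part, so the third factor has a continuous argument bounded by $n\pi/2$. \qed

Now let $\mathbb T=\R^{2n}/N\mathbb Z^{2n}$ with its standard symplectic form.
For a Hamiltonian $H:S^1\times\mathbb T\to\R$ and a contractible loop $\gamma$,
put
\[ {\cal A}_H(\gamma)=\int_0^1H(t,\gamma(t))\,dt+A(\gamma), \]
where $A(\gamma)$ is the symplectic area of a disc bounded by $\gamma$. Its
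critical points are the contractible one-periodic orbits of $V_H$. Schwarz
\cite{Sc} assigned to $H$ the minimax value $c(H)$ of ${\cal A}_H$ on the
fundamental class in Floer homology. We use the following properties of this
action selector; see \cite{Sc} and \cite{FGS}.\\

\noindent{\bf Theorem 3.2} {\em The function $c$ satisfies:
\begin{itemize}
\item[(a)] It is continuous in the uniform norm, and $H\le K$ implies
$c(H)\le c(K)$.
\item[(b)] If all contractible one-periodic orbits of $H$ are nondegenerate,
then $c(H)={\cal A}_H(\gamma)$ for one of them with $\mu(\gamma)=n$.
\item[(c)] If $H$ is autonomous and $C^2$-small, then $c(H)=\max H$.
\item[(d)] If $H\geq 0$ is autonomous and the time-one map of $K$ displaces the
support of $H$, then $c(H)\le\int_0^1(\max K_t-\min K_t)\,dt$.
\end{itemize}}

Finally, we recall the Hofer-Zehnder capacity \cite{HZ}. Call a function
$G\ge0$ admissible for $W$ if it has compact support in the interior of $W$, it
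equals its maximum on an open set, and all its nonconstant periodic orbits have
period greater than $1$. Then $c_0(W)$ is the supremum of $\max G$ over all
admissible $G$.

\subsection{An orbit with bounded action and index}

The next statement is a standard consequence of Theorem 3.2; compare
\cite{FGS} and \cite{GG3}.\\

\noindent{\bf Proposition 3.3} {\em Let $\Omega\subset\R^{2n}$ be a bounded open
set. There is a constant $E$ with the following property. Every autonomous
Hamiltonian $H\ge0$, $H\not\equiv0$, with compact support in $\Omega$ has a
one-periodic orbit $\gamma$ such that
\[ 0<{\cal A}_H(\gamma)\le E,\qquad 0\le\Delta(\gamma)\le2n. \]
If moreover $H\geq E$ on a compact domain $W$, then $\gamma$ can be chosen with
${\cal A}_H(\gamma)\ge c_0(W)$.}\\

{\bf Proof.} Choose a compactly supported Hamiltonian $K$ on $\R^{2n}$ whose
time-one map displaces $\Omega$, and let $E$ be the integral in (d). Take $N$
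so large that a cube of side $N$ contains $\Omega$ and the support of $K$. We
may then work on $\mathbb T$. By (a), (c) and (d), for small $s>0$,
\[ 0<s\max H=c(sH)\le c(H)\le E. \]

Approximate $H$ in $C^\infty$ by nondegenerate Hamiltonians $H_j$. By (b) and
(\ref{SZ}), each $H_j$ has a contractible orbit $\gamma_j$ with action $c(H_j)$
and $0\le\Delta(\gamma_j)\le2n$. A subsequence converges, together with the
linearized flows, to an orbit $\gamma$ of $H$. It has action $c(H)$ and
$0\le\Delta(\gamma)\le2n$. As its action is positive, it lies in $\Omega$.

Let $G$ be admissible for $W$. The same limiting argument shows that $c(sG)$ is
the action of a one-periodic orbit of $sG$. For $0<s\le1$ all such orbits are
constant, so $c(sG)/s$ is a critical value of $G$. It is continuous in $s$, and
hence constant by Sard's theorem. Now (c) gives $c(G)=\max G$, and (d) gives
$\max G\le E$. Therefore $G\le H$ and $\max G\le c(H)$. \qed

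\section{The Proof of Theorem 1.1}

In this section $X$ is any connected K\"ahler manifold with a smooth exhaustion
function $u$ whose Hessian is positive definite. All critical points of $u$ are
nondegenerate minima. By Morse theory there is exactly one, and $X$ and the
nonempty sets $\{u<b\}$ are contractible. Write $\omega=d\alpha$. Fix a
constant $\lambda$ and a $1$-form $\sigma$ with
\begin{equation}
\rho=\lambda\omega+d\sigma. \label{sigma}
\end{equation}
In the Einstein case we take $\sigma=0$.

The first lemma was proved by Cao and Hamilton \cite[Proposition 4.6]{CH} when
$u$ is the potential of a steady K\"ahler-Ricci soliton. We follow their
argument, which rests on work of Eliashberg and Gromov \cite{EG}. For
nonpositively curved $X$ it is also a consequence of McDuff's theorem
\cite{Mc}.\\

\noindent{\bf Lemma 4.1} {\em For every $b>\min u$, the set $\{u<b\}$ with the
form $\omega$ is symplectomorphic to a bounded open subset of $\R^{2n}$.}\\

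{\bf Proof.} Let $D=\{u\le b+1\}$ and $\beta=d^cu$. Since
\[ d\beta(v,Jv)=\nabla^2u(v,v)+\nabla^2u(Jv,Jv), \]
$d\beta$ is a K\"ahler form. The vector field $Y$ defined by
$i_Yd\beta=\beta$ is the gradient of $u$ for the corresponding metric. It points
outward along $\partial D$, so $\beta\wedge(d\beta)^{n-1}>0$ there. Choose $m>0$
so large that
\[ (t\alpha+m\beta)\wedge(t\omega+m\,d\beta)^{n-1}>0
\quad\mbox{on }\partial D\mbox{ for all }t\in[0,1]. \]
Let $h$ be a smooth nondecreasing function with $h=0$ on $(-\infty,b]$ and
$h=m$ near $b+1$. Put
\[ \alpha_t=t\bigl(\alpha+h(u)\beta\bigr)+(1-t)m\beta . \]
Then
\[ d\alpha_t=t\omega+\bigl(th(u)+(1-t)m\bigr)d\beta+th'(u)\,du\wedge d^cu \]
is a K\"ahler form, and $\alpha_t=t\alpha+m\beta$ near $\partial D$. So
$(D,\alpha_t)$ is a smooth family of Liouville domains. The completions of the
members of such a family are symplectomorphic (\cite{EG},
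\cite[Proposition 11.8]{CE}).

On $\{u<b\}$ we have $d\alpha_1=\omega$. Hence this set embeds symplectically in
a compact subset of the completion of $(D,m\beta)$. For large $s$, the time
$-s$ flow of $Y$ carries that compact subset into a bounded Darboux chart around
the minimum of $u$, and it multiplies the symplectic form by $e^{-s}$. Composing
with the dilation of $\R^{2n}$ by $e^{s/2}$ gives the embedding. \qed

Let $W\subset X$ be a compact domain with smooth boundary $S$. For the moment we
make no assumption on the curvature of $S$. Choose $b$ so that $\{u<b\}$
contains $W$ and the collar of Section 2.1. We identify $\{u<b\}$ with a bounded
open set $\Omega\subset\R^{2n}$ by Lemma 4.1. Since $\Omega$ is contractible,
the two definitions of $A(\gamma)$ agree for loops in $\Omega$.

Let $E$ be the constant of Proposition 3.3 and fix $C>E$. Choose a smooth
function $\chi$ with $\chi=C$ on $(-\infty,0]$, $\chi'<0$ on $(0,1)$, and
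$\chi=0$ on $[1,\infty)$. For $0<\delta<r_0$ define
\[ H_\delta=\left\{\begin{array}{ll}
C&\mbox{on }W,\\
\chi(r/\delta)&\mbox{on }\{0\le r\le\delta\},\\
0&\mbox{elsewhere}.
\end{array}\right. \]
In the collar its Hamiltonian vector field is
$-\delta^{-1}\chi'(r/\delta)\,J\nu$. So a nonconstant one-periodic orbit is a
closed characteristic, possibly multiply covered, of a level set of $r$ with
$0<r<\delta$. Its length is
\begin{equation}
\ell=-\delta^{-1}\chi'(r/\delta). \label{length}
\end{equation}

\noindent{\bf Lemma 4.2} {\em Let $\gamma$ be a nonconstant one-periodic orbit
of $H_\delta$, of length $\ell$. Let $L\in\Lambda$ be a plane at $\gamma(0)$,
and let $L_s=d\psi^s(L)$. Then
\begin{equation}
\pi\Delta(\gamma)=\lim_{k\to\infty}\frac1k\int_0^{k\ell}\tr_{L_s}\II\,ds
+\int_\gamma\sigma+\lambda A(\gamma). \label{index}
\end{equation}}

{\bf Proof.} On $\Omega$ there are two complex structures compatible with
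$\omega$, the standard one $J_0$ and the given one $J=J_1$. Join them by a path
$J_\tau$ of compatible almost complex structures. Extend $\Theta_0$ to a smooth
family of nowhere vanishing forms $\Theta_\tau$, of type $(n,0)$ for $J_\tau$,
with $\Theta=\Theta_1$ of constant length for $g$. Each $\Theta_\tau$ defines a
circle-valued phase on $\Lambda$, and these phases are homotopic. So
$\theta-\theta_0$ lifts to a continuous real function on $\Lambda$. This
function is bounded, because $\Lambda$ is compact.

On the level set containing $\gamma$, the time $t$ flow of $H_\delta$ is
$\psi^{\ell t}$. Since $L$ is tangent to this level set, the linearized flow
carries $L$ to $L_{\ell t}$. Lemmas 3.1 and 2.1 now give
\[ \pi\Delta(\gamma)=\lim_{k\to\infty}\frac1k\Bigl[\theta(L_s)\Bigr]_{s=0}^{s=k\ell}
=\lim_{k\to\infty}\frac1k\int_0^{k\ell}\tr_{L_s}\II\,ds+\int_\gamma a . \]
By (\ref{conn}) and (\ref{sigma}), the form $a-\lambda\alpha-\sigma$ is closed
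on $\Omega$. It is therefore exact, and (\ref{index}) follows. \qed

\noindent{\bf Lemma 4.3} {\em Each $H_\delta$ has a nonconstant one-periodic
orbit $\gamma_\delta$ with
\begin{equation}
c_0(W)\le H_\delta(\gamma_\delta)+A(\gamma_\delta)\le E,\qquad
|A(\gamma_\delta)|\le C,\qquad 0\le\Delta(\gamma_\delta)\le2n. \label{bounds}
\end{equation}
If the lengths $\ell_\delta$ of these orbits are bounded along a sequence
$\delta\to0$, then a subsequence converges smoothly to a periodic solution of
(\ref{char}) on $S$.}\\

{\bf Proof.} Let $\gamma_\delta$ be the orbit given by Proposition 3.3. Constant
orbits have action $0$ or $C$, and neither value lies in $(0,E]$. So
$\gamma_\delta$ is not constant. The bound on $|A(\gamma_\delta)|$ follows from
$0\le H_\delta\le C$.

Parametrized by arc length, $\gamma_\delta$ is an $\ell_\delta$-periodic
trajectory of $J\nu$. This vector field has no zeros on the compact collar, so
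the periods of its closed trajectories have a positive lower bound. We may
therefore assume that $\ell_\delta\to\ell>0$ and that $\gamma_\delta(0)$
converges to a point of $S$. The trajectory through that point is
$\ell$-periodic and is the limit of the $\gamma_\delta$. \qed

We can now prove the existence theorem for a general K\"ahler metric.\\

\noindent{\bf Proposition 4.4} {\em Suppose that $\kappa+\sigma(J\nu)>0$ on $S$.
Then $S$ carries a closed characteristic $\gamma$ with
\begin{equation}
\int_\gamma\bigl(\kappa+\sigma(J\nu)\bigr)\,ds+\lambda A(\gamma)\le2\pi n.
\label{general}
\end{equation}}

{\bf Proof.} There is $\eta>0$ such that $\kappa+\sigma(J\nu)\ge\eta$ near $S$.
In (\ref{index}) we have $\tr_{L_s}\II\ge\kappa$ by (\ref{kappa}). Together with
$\Delta(\gamma_\delta)\le2n$, this shows that $\gamma_\delta$ satisfies
(\ref{general}). For small $\delta$ it follows that
\[ \eta\,\ell_\delta\le2\pi n+|\lambda|\,C . \]
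By Lemma 4.3 a subsequence converges to a periodic solution $\tilde\gamma$ on
$S$, which also satisfies (\ref{general}). If $\tilde\gamma$ covers a simple
closed characteristic $\gamma$ exactly $j$ times, then the left side of
(\ref{general}) for $\gamma$ is at most $2\pi n/j$. \qed

{\bf Proof of Theorem 1.1.} Proposition 4.4 with $\sigma=0$ gives a closed
characteristic satisfying (\ref{GB}). Suppose now that $X=\C^n$ and
$\kappa\ge\kappa_0>0$. Then $\lambda=0$, and (\ref{GB}) bounds the length by
$2\pi n/\kappa_0$.

It remains to prove (\ref{cap}). Put $M=\pi(n/\kappa_0)^2$ and carry out the
construction with $C>E+M$. The limit $\tilde\gamma$ in the proof of Proposition
4.4 has length at most $2\pi n/\kappa_0$. So $|A(\tilde\gamma)|\le M$ by
(\ref{iso}). Since the lengths $\ell_\delta$ are bounded, (\ref{length}) shows
that $\chi'(r/\delta)\to0$ on $\gamma_\delta$. After passing to a subsequence,
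$H_\delta(\gamma_\delta)$ therefore tends to $0$ or to $C$. In the second case
(\ref{bounds}) would give $C-M\le E$, contrary to the choice of $C$. Hence the
limit is $0$, and (\ref{bounds}) gives
\[ c_0(W)\le A(\tilde\gamma)\le M. \]
This finishes the proof. \qed

Two other cases of Proposition 4.4 may be noted. In $\C^n$ we can take
$\sigma=-\lambda\alpha$ for any $\lambda$, with $\alpha$ the radial primitive of
$\omega$. The hypothesis becomes
$\kappa-\frac{\lambda}{2}\langle z,\nu\rangle>0$. For $\lambda$ sufficiently
negative this includes any given strictly star-shaped hypersurface. If $X$ is a
gradient K\"ahler-Ricci soliton, $\mathrm{Ric}+\nabla^2f=\lambda g$, we can take
$\sigma=-\frac12d^cf$, and the hypothesis becomes $\kappa>\frac12\partial_\nu f$.

The same orbits give a constraint on every hypersurface without closed
characteristics. The first integral below is, up to normalization, the rotation
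number of Ruelle \cite{Ru}.\\

\noindent{\bf Proposition 4.5} {\em Let $S$ be the boundary of a compact domain
in $\C^n$, and suppose that $S$ has no closed characteristic. Then the bundle
$\Lambda|_S$ carries a probability measure $\mathfrak m$, invariant under the
characteristic flow, such that
\[ \int\tr_L\II\;d\mathfrak m=0\qquad\mbox{and}\qquad\int\alpha(J\nu)\,d\mathfrak m=0 . \]}

{\bf Proof.} By Lemma 4.3, $\ell_\delta\to\infty$ as $\delta\to0$. Choose a
trajectory $L_s$ in $\Lambda$ over $\gamma_\delta$, and let $\mathfrak m_\delta$
be a weak limit of its time averages over $[0,k\ell_\delta]$ as $k\to\infty$.
This is an invariant probability measure. By (\ref{index}) with $\lambda=0$ and
$\sigma=0$, the two integrals against $\mathfrak m_\delta$ are
$\pi\Delta(\gamma_\delta)/\ell_\delta$ and $A(\gamma_\delta)/\ell_\delta$. Both
tend to $0$ by (\ref{bounds}). Any weak limit of the $\mathfrak m_\delta$ as
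$\delta\to0$ is supported over $S$ and has the required properties. \qed

\end{document}
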